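\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Orbits of Abelian $p$-Groups and Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

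\begin{abstract}
We study the ideal of the Lazard ring generated by smooth projective varieties on which an abelian $p$-group of rank at most $n$ acts with every orbit of size at least $p^k$. We prove that, once $v_n$ is inverted, it is generated by the hypersurfaces of degree $p^k$ and dimension less than $p^{k(n-1)}$. The case $k=1$ is the fixed point theorem of Conner, Floyd and tom Dieck. It follows that an action on a $d$-dimensional variety whose class lies outside the Landweber ideal $I_m$, where $1\le m<n$, has an orbit with at most $(d+1)^{(n-m)/m}$ points. We construct analogues modulo $p^k$ of Rost's norm varieties, which attain this bound when $m=n-1$. We also identify the same ideal, after inverting $v_n$, with the annihilator of the fundamental class in the bordism of $K(\Z/p^k,n)$.
\end{abstract}

\maketitle

\centerline{\sc Contents}
\medskip
\noindent\begin{tabular}{ll}
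\S 1. & Introduction\\
\S 2. & Notations and assumptions\\
\S 3. & Preliminaries\\
\S 4. & Traces over the scheme of subgroups\\
\S 5. & A filtration of the Lubin--Tate ring\\
\S 6. & Existence of small orbits\\
\S 7. & Varieties with large orbits\\
\S 8. & The ideal of actions with large orbits\\
\S 9. & Comparison with the bordism of Eilenberg--Mac Lane spaces\\
 & References
\end{tabular}

\section{Introduction}

For a diagonalizable group $G$, C.~L.~Liu \cite{Liu} constructs an equivariant version $\Omega^G(-)$ of the algebraic cobordism of Levine and Morel \cite{LM}. It comes with a forgetful map to $\Omega(-)$ and a realization in tom Dieck's theory $MU_G(-)$. Since the work of Conner and Floyd \cite{CF}, a main purpose of such theories has been to find out what the ordinary cobordism class of a variety says about the actions it can carry.

For the existence of fixed points, the answer is classical. Let $\LL$ be the Lazard ring and let $I_n=(p,v_1,\dots,v_{n-1})$. If $G$ is an abelian $p$-group of rank $n$, then the unitary $G$-manifolds without fixed points generate $I_n$. This theorem of tom Dieck \cite{tD1} completed work of Conner and Floyd (see also \cite{Floyd}), and its algebraic form is due to Haution \cite{Haution}. Its companion is the theorem of Ravenel and Wilson \cite{RW} that $I_n$ is the annihilator of the fundamental class in the bordism of $K(\Z/p,n)$, which settled the Conner--Floyd conjecture.

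When there is no fixed point, one wants to know the size of the smallest orbit. This size divides all Chern numbers, a fact used by Koll\'ar and Zhuang \cite{KZ}. For example, on a rationally connected variety of dimension $d$ it is at most $p^{d/(p-1)}$. That criterion does not see the rank of the group. In this paper we extend the theorems of tom Dieck and of Ravenel and Wilson to all orbit sizes.

Let $\JJ_{n,k}\subset\LL$ be the ideal generated by the smooth projective complex varieties on which some abelian $p$-group of rank at most $n$ acts with all orbits of size at least $p^k$. Let $\HH_{n,k}\subset\LL$ be the ideal generated by the coefficients of $z^i$ in the series $[p^k](z)$, for $i\le p^{k(n-1)}$. Equivalently, $\HH_{n,k}$ is generated by the smooth hypersurfaces of degree $p^k$ and dimension less than $p^{k(n-1)}$. Our main result is the following (Theorem \ref{main} below).

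\medskip
\noindent\textbf{Theorem 1.} {\it For all $n,k\ge1$ we have
$$\JJ_{n,k}[v_n^{-1}]=\HH_{n,k}[v_n^{-1}].$$
The same holds with unitary manifolds in place of varieties. The length of $\LL/\JJ_{n,k}$ at the prime $I_n$ is the number of subgroups of $(\Q_p/\Z_p)^n$ of order less than $p^k$.}
\medskip

For $n\le2$ we find the ideal without inverting anything (Proposition \ref{ranktwo}). In general, one inclusion of Theorem 1 gives a bound which, for a fixed rank, is polynomial in the dimension (Theorem \ref{bound}).

\medskip
\noindent\textbf{Theorem 2.} {\it Let an abelian $p$-group of rank at most $n$ act on a smooth projective variety $X$ of dimension $d$, or on a closed unitary manifold of dimension $2d$. If $[X]\notin I_m$ for some $1\le m<n$, then there is an orbit with at most $(d+1)^{(n-m)/m}$ points.}
\medskip

In particular, if $\chi(X,\OO_X)$ is prime to $p$, for instance if $X$ is rationally connected, some orbit has at most $(d+1)^{n-1}$ points.

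The other inclusion requires examples. They also show that Theorem 2 is sharp for $m=n-1$ (Theorem \ref{examples}).

\medskip
\noindent\textbf{Theorem 3.} {\it For all $n,k\ge1$ there is a smooth projective variety $X_{n,k}$ of dimension $p^{k(n-1)}-1$, with $[X_{n,k}]\notin I_{n-1}$, on which $(\Z/p^k)^n$ acts with all orbits of size at least $p^k$.}
\medskip

Finally, we obtain the prime power form of the theorem of Ravenel and Wilson (Theorem \ref{EM}).

\medskip
\noindent\textbf{Theorem 4.} {\it Let $\iota\in\widetilde{MU}_n(K(\Z/p^k,n))$ be the fundamental class. Then $\Ann(\iota)[v_n^{-1}]=\HH_{n,k}[v_n^{-1}]$.}
\medskip

Two questions are left open. For $n\ge3$ and $k\ge 2$ we do not determine the $v_n$-torsion of $\LL/\JJ_{n,k}$. For the annihilator of the toral class of $(\Z/p^k)^n$, studied in \cite{Nakos, GVW}, Theorem 4 gives only an upper bound.

The method is as follows. A $G$-variety defines a function on the space of homomorphisms from the character group $G^*$ to a formal group of height $n$. Summing this function over all quotients by subgroups of order $1,p,p^2,\dots$ gives the ghost components of a Witt vector. If all orbits have at least $p^k$ points, the first $k$ of these sums vanish at a level structure. This forces a congruence modulo $p^k$ on the underlying class. We translate the congruence into the vanishing of coefficients of $[p^k](z)$, and we realize the next sum by a geometric construction.

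Several ingredients are known. The sums are Ando's Hecke operators \cite{Ando}, and their Witt integrality follows from Ganter's formula for symmetric powers \cite{Ganter}. The resulting functional on the Lubin--Tate ring was used by Barthel, Schlank, Stapleton and Weinstein \cite{BSSW}. A filtration of that ring defined by power operations arises from \cite{BSY}. It is studied under the name Witt filtration by Rezk \cite{Rezk} and, in connection with trace duality, by Taccani \cite{Taccani}. We expect our filtration to be that one, and we claim no priority for the purely algebraic statements of sections 4 and 5, which we prove directly. The construction in section 7 adapts Rost's construction of norm varieties modulo $p$ \cite{Rost, SJ}.

The paper is arranged as follows. Sections 2 and 3 fix notation and collect standard facts. Sections 4 and 5 contain the algebra of formal groups. Theorems 2, 3, 1 and 4 are proved in sections 6, 7, 8 and 9 respectively.

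\section{Notations and assumptions}

We fix a prime $p$ and work over $\C$. The letter $G$ denotes a finite abelian $p$-group. A $G$-variety is smooth and projective, and need not be connected. Unitary $G$-manifolds are closed and of even dimension. We identify $\LL$ with $\Omega^*(\Spec\C)$ and with $MU^*$, and we grade it by complex dimension. The element $v_i$ is the coefficient of $z^{p^i}$ in $[p](z)$, so $v_0=p$. We put $I_m=(v_0,\dots,v_{m-1})$ and $I_0=0$. A homogeneous ideal is \emph{invariant} if it is stable under the Landweber--Novikov operations.

Given $n\ge1$, put $q=p^n$ and $E=\Z_p[[u_1,\dots,u_{n-1}]]$, with maximal ideal $\m$. Let $F$ be the $p$-typical formal group law over $E$ with
$$[p](z)=pz+_Fu_1z^p+_F\cdots+_Fu_{n-1}z^{p^{n-1}}+_Fz^{q}.$$
It is the universal deformation of the Honda law over $\Fp$ \cite{LT}, and it makes $E$ an $\LL$-algebra. Setting all $u_i=0$ gives a law $F_0$ over $\Z_p$.

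The number of subgroups of order $p^r$ in $(\Q_p/\Z_p)^n$ is
$$N_r=\prod_{i=1}^{n-1}\frac{p^{r+i}-1}{p^i-1}\equiv1\pmod p.$$
For a power series $g(z)$ without constant term, $\cc_j(g)$ is the ideal generated by its coefficients in degrees less than $p^j$. The letter $\OO$ stands for the ring of integers of a finite extension of $\Q_p$, with maximal ideal $\m_\OO$.

\section{Preliminaries}

\begin{prop}[\cite{La1, La2, HS}]\label{land}
{\rm (1)} For $m\ge1$, the primitive elements of $\LL/I_m$ form the subring $\Fp[v_m]$.

{\rm (2)} On $p$-local $MU_*MU$-comodules, the functor $-\otimes_\LL E$ is exact. It kills precisely the comodules in which every element is annihilated by a power of $v_n$.
\end{prop}

By (2), two invariant ideals that contain a power of $p$ and generate the same ideal of $E$ become equal after inverting $v_n$.

\begin{lemma}\label{lead}
Let $g$ be a homomorphism of formal group laws over a $\Z_{(p)}$-algebra. Then $\cc_{j+1}(g)$ is generated by $\cc_j(g)$ and the coefficient of $z^{p^j}$. If $j\ge1$, then $p\,\cc_{j+1}(g)\subset\cc_j(g)$.
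\end{lemma}

\begin{proof}
Modulo the coefficients of degree less than $i$, write $g=cz^i+\cdots$. Then $c\,((x+y)^i-x^i-y^i)=0$. For $i>1$, the coefficients of $(x+y)^i-x^i-y^i$ generate $(p)$ if $i$ is a power of $p$, and the unit ideal otherwise.
\end{proof}

In particular $\HH_{n,k}E=\cc_{k(n-1)+1}([p^k])$.

\begin{lemma}\label{inv}
The ideals $\HH_{n,k}$ and $\JJ_{n,k}$ are invariant and contain $p^k$.
\end{lemma}

\begin{proof}
Both clearly contain $p^k$. The ideal $\HH_{n,k}$ is invariant because the vanishing of $[p^k](z)$ to a given order does not depend on the coordinate.

For a $G$-variety $X$, let $M(X)\subset\Omega^*(X)$ be the image of the forgetful map from $\Omega^G(X)$. By \cite[Theorem 6.11 and Corollary 9.4]{Liu}, it is spanned over $\LL$ by equivariant morphisms $Y\to X$ from $G$-varieties. It is preserved by equivariant push-forwards, by equivariant smooth pull-backs, and by first Chern classes of linearized line bundles.

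Let $\rho$ be the projection of the flag bundle of $T_X$. Choose a monomial $\delta$ in the Chern roots which has degree $\pm1$ on the fibres. Then $\theta=\rho_*\delta$ is $\pm1$ plus a nilpotent element, and multiplication by $\theta$ preserves $M(X)$. Hence $\theta^{-1}\in M(X)$. So every polynomial $c$ in the Chern classes of $T_X$ lies in $M(X)$, because $c=\rho_*(\rho^*c\cdot\delta\cdot\rho^*\theta^{-1})$.

The Landweber--Novikov operations applied to $[X]$ are push-forwards of such classes $c$. They are therefore $\LL$-combinations of $G$-varieties that map to $X$. The smallest orbit of such a variety is at least as large as that of $X$.
\end{proof}

The ring $MU^*(BG)$ is a power series ring over $\LL$ in the Euler classes of a basis of $G^*$, modulo the series $[p^{N_i}](z_i)$, where $p^{N_i}$ are the orders of the basis elements. Let $\Phi$ be a formal group law over a complete noetherian local ring, and let $\phi$ be a homomorphism from $G^*$ to the points of $\Phi$ in the maximal ideal. Then each $x\in MU^*(BG)$ has a value $x(\Phi,\phi)$. For a unitary $G$-manifold $X$, let $\pi_*:MU^*(X\times^GEG)\to MU^*(BG)$ be the push-forward, and put $\cl{X}=\pi_*1$.

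\begin{prop}[Localization formula, \cite{tD2}]\label{loc}
Let $(\Phi,\phi)$ be defined over $\OO$, and let $H\subset G$ be the annihilator of $\ker\phi$, so that $[G:H]=|\ker\phi|$. If $X^H$ is empty, then $(\pi_*\alpha)(\Phi,\phi)=0$ for all $\alpha$. In general,
$$\cl{X}(\Phi,\phi)=\int_{X^H}\prod_i\frac{y_i}{\exp_\Phi(y_i)}\prod_j\frac1{\exp_\Phi(y_j')+_\Phi\phi(\chi_j)}.$$
Here $y_i$ and $y'_j$ are the Chern roots, in ordinary cohomology, of the tangent and normal bundles of $X^H$. The character $\chi_j\in G^*$ extends the weight of $H$ attached to $y_j'$.
\end{prop}

This is the usual fixed point formula for the group $H$. It applies because $\phi$ factors through an injective map on $H^*$, so the Euler classes of all nontrivial characters of $H$ become invertible in $\OO[1/p]$.

\section{Traces over the scheme of subgroups}

We use two facts from \cite{St} and \cite{LT}. First, the finite locally free subgroups of order $p^r$ of $F[p^r]$ are classified by a local $E$-algebra $S_r$, which is free of rank $N_r$. Second, let $C$ be such a subgroup over a complete noetherian local $E$-algebra $S$. Then there is a unique pair consisting of a local homomorphism $t:E\to S$ and an isogeny $f:F\to t^*F$ with kernel $C$, such that $f(z)\equiv z^{p^r}$ modulo the maximal ideal. We write $t_r$ and $f_r$ for the universal pair over $S_r$, and we put $a_r=f_r'(0)$.

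Let $O$ be the completion of the discrete valuation ring $E_{(p)}$. Over $O$, the connected part of the $p$-divisible group $F[p^\infty]$ has height one. Let $\mu$ be its subgroup of order $p$. We have a decomposition $O\otimes_E S_r=S_r'\times S_r''$, where the universal subgroup contains $\mu$ over $S'_r$ and is \'etale over $S''_r$.

\begin{lemma}\label{trace}
{\rm (1)} The formula $\sigma_r(b)=p^{-r}\Tr(a_rb)$ defines a map $S_r\to E$, and the pairing $(b,b')\mapsto\sigma_r(bb')$ is perfect.

{\rm (2)} The norm of $a_r$ is a unit times $p^{N_0+\cdots+N_{r-1}}$.

{\rm (3)} The trace $S_r''\to O$ is divisible by $p^r$.
\end{lemma}

\begin{proof}
Let $O'$ be the completed strict henselization of $O$. Over $O'$, the group $F[p^\infty]$ is an extension of $(\Q_p/\Z_p)^{n-1}$ by $\mu_{p^\infty}$. A subgroup of order $p^r$ over a finite local $O'$-algebra has connected part $\mu_{p^j}$ for some $j$. Its \'etale quotient is a subgroup $\bar C\subset(\Q_p/\Z_p)^{n-1}$ of order $p^{r-j}$. The subgroups with given $j$ and $\bar C$ correspond to the homomorphic lifts of $\bar C$ to $F[p^\infty]/\mu_{p^j}$. These lifts form a torsor under the diagonalizable group $\Hom(\bar C,\mu_{p^\infty})$.

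Thus $O'\otimes S_r$ is a product of algebras indexed by the pairs $(j,\bar C)$. Each factor is $\bar C$-graded, and each graded piece is free of rank one on a unit. On such a factor the trace is $p^{r-j}$ times the projection to degree zero, and this projection defines a perfect pairing. The element $a_r$ is the derivative of $\mu_{p^\infty}\to\mu_{p^\infty}/\mu_{p^j}$, so it is $p^j$ times a unit. This proves (3), and it proves (1) after base change to $O'$.

Over $E[1/p]$ the algebra $S_r$ is \'etale. Also $a_r$ divides $p^r$, because $[p^r]$ factors through $f_r$. So (1) holds over $E[1/p]$, and hence over $E=E[1/p]\cap O'$.

For the same reason the norm of $a_r$ is a unit times a power of $p$. By the computation over $O'$, the exponent is $\sum_C\log_p|C\cap\mu_{p^\infty}|$, summed over the subgroups of order $p^r$ of the geometric generic fibre. Exactly $N_{r-j}$ of these contain $\mu_{p^j}$, which gives (2).
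\end{proof}

Let $R=R_G$ be the local $E$-algebra classifying homomorphisms $\phi:G^*\to F[p^\infty]$. It is finite and free over $E$, and \'etale after inverting $p$. Evaluation at the universal $\phi$ maps $MU^*(BG)$ to $R$. The zero homomorphism gives an augmentation $\epsilon:R\to E$, and $\epsilon\cl X$ is the image of $[X]$.

The pair $(t_r^*F,f_r\circ\phi)$ defines a ring homomorphism $\psi_r:R\to R\otimes_ES_r$ extending $t_r$. Put
$$T_r=\Tr\circ\,\psi_r:R\to R .$$

\begin{prop}\label{witt}
For every $x\in R$ there are $w_0,w_1,\ldots\in R$ such that
$$T_r(x)=\sum_{i=0}^rp^iw_i^{p^{r-i}}\qquad\text{for all } r\ge0 .$$
\end{prop}

\begin{proof}
The equations determine $w_i\in R[1/p]$. Since $R$ is free over $E$, it suffices to show that $w_i$ lies in $\hat R=R\otimes_EO$.

The subgroup $\mu$ gives a map $S_1\to O$. Composing with $\psi_1$ gives a map $\varphi:R\to\hat R$. Modulo $p$, the subgroup $\mu$ is the kernel of Frobenius, for which $t$ is the Frobenius of $E/p$ and $f(z)=z^p$. So $\varphi(y)\equiv y^p$ modulo $p$. In particular $\varphi$ extends to a lift of Frobenius on $\hat R$.

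Subgroups containing $\mu$ correspond to subgroups of the quotient by $\mu$. Hence $S_r'=O\otimes_{\varphi,E}S_{r-1}$. By the uniqueness of the pair $(t,f)$, applied to the universal chain of subgroups of orders $p$ and $p^r$, the component of $\psi_r$ on this factor is $(\varphi\otimes1)\circ\psi_{r-1}$. This factor therefore contributes $\varphi(T_{r-1}x)$ to $T_r(x)$. By Lemma \ref{trace}(3),
$$T_r(x)\equiv\varphi(T_{r-1}x)\pmod{p^r\hat R}.$$
By Dwork's lemma, these congruences say that $(T_rx)_{r\ge0}$ is the ghost vector of a Witt vector over $\hat R$.
\end{proof}

\section{A filtration of the Lubin--Tate ring}

Let $B_r=S_r/(u_1,\dots,u_{n-1})$ be the ring classifying subgroups of order $p^r$ of $F_0$. It is local with residue field $\Fp$, and free of rank $N_r$ over $\Z_p$. From now on $t_r$, $f_r$, $a_r$ and $\sigma_r$ denote the specializations to $B_r$.

Put $\lambda_r=\Tr\circ\,t_r:E\to\Z_p$. Proposition \ref{witt} for the trivial group gives $\lambda_r\equiv\lambda_{r-1}$ modulo $p^r$. Let $\lambda=\lim\lambda_r$, and define ideals
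$$\WW_k=\{x\in E\ :\ \lambda(xE)\subset p^k\Z_p\}.$$

\begin{prop}\label{filt}
The map $t_r:E\to B_r$ is surjective, and its kernel lies in $\WW_{r+1}$. For $0\le k\le r$ we have
$$t_r(\WW_k)=\cc_{r-k+1}(f_r).$$
In particular $t_k(\WW_k)=(a_k)$. The length of $E/\WW_k$ is $N_0+\cdots+N_{k-1}$.
\end{prop}

\begin{proof}
Over the artinian local ring $B_r/t_r(\m)B_r$, the series $f_r$ is an endomorphism of the Honda law. It commutes with $z^q$, so its coefficients satisfy $c^q=c$. Hence it equals $z^{p^r}$. The universal subgroup is then constant, so this ring is $\Fp$. By Nakayama's lemma $t_r$ is surjective. Its kernel lies in $\WW_{r+1}$ because $\lambda\equiv\lambda_r$ modulo $p^{r+1}$.

For $k\le r$, it follows that $\WW_k$ is the preimage of
$$\TT_k=\{b\in B_r\ :\ \Tr(bB_r)\subset p^k\Z_p\}.$$
Write $\cc_j$ for $\cc_j(f_r)$. We have $\TT_{k-1}=(\TT_k:p)$, and Lemma \ref{trace}(1) gives $\TT_r=(a_r)=\cc_1$. By Lemma \ref{lead} and descending induction, $\cc_{r-k+1}\subset\TT_k$.

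For $1\le k\le r$ there is an exact sequence
$$0\to B_r/\TT_{k-1}\stackrel{p}{\longrightarrow}B_r/\TT_k\to B_r/(\TT_k,p)\to0 .$$
The ring $B_r/(\cc_{r-k+1},p)$ classifies the subgroups of order $p^r$ of the Honda group that contain the kernel of $z\mapsto z^{p^{r-k+1}}$. These correspond to the subgroups of order $p^{k-1}$ of the quotient, which is again the Honda group. So this ring has length $N_{k-1}$, and its quotient $B_r/(\TT_k,p)$ has length at most $N_{k-1}$.

Summing over $k$, we find that $B_r/(a_r)$ has length at most $N_0+\cdots+N_{r-1}$. Equality holds by Lemma \ref{trace}(2). Hence $(\TT_k,p)=(\cc_{r-k+1},p)$ for each $k$, and the length formula follows.

Finally, we get $\TT_k=\cc_{r-k+1}+p\TT_{k-1}$. Starting from $\TT_0=B_r=\cc_{r+1}$ and using Lemma \ref{lead}, we obtain $\TT_k=\cc_{r-k+1}$ by induction on $k$.
\end{proof}

\begin{thm}\label{alg}
For all $k\ge1$ we have $\WW_k=\HH_{n,k}E$. Every power of $\m$ contains $\WW_k$ for large $k$.
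\end{thm}

\begin{proof}
If $n=1$, then $E=\Z_p$ and both ideals are $(p^k)$. So let $n\ge2$.

\medskip
\noindent Claim 1: If $Q$ is an artinian quotient of $E$, then $\WW_kQ=\cc_{ns-k+1}([p^s])Q$ for all large $s$.

The series $[p]$ maps $\m^iQ'$ into $\m^{i+1}Q'$ for every $Q$-algebra $Q'$ and every $i\ge1$. So for large $s$, the value $[p^s](y)$ depends only on $y$ modulo $\m$. As $F\equiv F_0$ modulo $\m$, the series $[p^s]_F$ is then a homomorphism $F_0\to F$ over $Q$, and it lifts $z^{q^s}$. Its kernel is classified by a map $B_{ns}\to Q$. By uniqueness, this map sends $t_{ns}$ to the projection $E\to Q$ and $f_{ns}$ to $[p^s]$. Now apply Proposition \ref{filt}.\quad$\triangle$

\medskip
Put $D=p^{k(n-1)+1}$. Since $N_r<p^{(r+1)(n-1)}$, the length of $E/\WW_k$ is less than $2p^{k(n-1)}\le D$. Hence $\m^{D-1}\subset\WW_k$.

Take $Q=E/(\HH_{n,k}E+\m^D)$. Here $[p^k](z)$ is divisible by $z^D$, so it kills $\m Q[[z]]$. Therefore $[p^s](z)=[p^k](z^{q^{s-k}})$, which is divisible by $z^{p^{ns-k+1}}$. By Claim 1,
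$$\WW_k\subset\HH_{n,k}E+\m^D\subset\HH_{n,k}E+\m\WW_k .$$
Nakayama's lemma gives $\WW_k\subset\HH_{n,k}E$.

Next take $Q=E/\WW_k$ and $s$ large. By Claim 1, $[p^{s+k}](z)$ is divisible by $z^{q^sD}$. Let $y\in\m Q[[z]]$. The ring $Q[[z,w]]/([p^s](w)-y)$ is free of rank $q^s$ over $Q[[z]]$, and in it $w^{q^s}$ lies in the ideal generated by $\m$. As $\m^DQ=0$, we get $[p^k](y)=[p^{s+k}](w)=0$. So $[p^k]$ kills $\m Q[[z]]$, and $[p^{s+k}](z)=[p^k](z^{q^s})$. Hence $[p^k](z)$ is divisible by $z^D$ over $Q$. This says that $\HH_{n,k}E\subset\WW_k$.

For the last assertion, fix an artinian quotient $Q$ and an integer $s$ as in the proof of Claim 1. Over $Q$ we have $[p^k](z)=[p^s](z^{q^{k-s}})$, and $q^{k-s}>p^{k(n-1)}$ once $k>ns$.
\end{proof}

\section{Existence of small orbits}

An action of an abelian $p$-group of rank at most $n$ can be regarded as an action of $G=(\Z/p^N)^n$ for any large $N$. In this section $G$ has this form, with $N\ge k$.

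A \emph{point} of $R=R_G$ is a local homomorphism $\xi:R\to\OO$. It consists of a specialization of $F$ and a homomorphism $\phi$. Let $R(k)\subset R$ be the ideal of elements that vanish at all points with $|\ker\phi|<p^k$. If all orbits of $X$ have size at least $p^k$, then every class $\pi_*\alpha$ maps into $R(k)$, by Proposition \ref{loc}.

We single out two points with formal group law $F_0$. At $\xi_0$ the homomorphism $\phi$ is zero. At $\xi_1$ it is a chosen isomorphism from $G^*$ onto $F_0[p^N](\OO)$, with $\OO$ large enough.

\begin{prop}\label{key}
Let $x\in R(k)$.

{\rm (1)} We have $\epsilon(x)\in\WW_k$. Hence $t_k(\epsilon x)=a_kb$ for some $b\in B_k$.

{\rm (2)} We have $(\xi_1\otimes1)\psi_k(x)=a_kb'$ for some $b'\in\OO\otimes B_k$, and $b'\equiv b$ modulo $\m_\OO$.
\end{prop}

\begin{proof}
Let $e\in E$, and let $w_0,w_1,\dots$ be the elements attached to $ex$ by Proposition \ref{witt}. For $r<k$, the number $\xi_1T_r(ex)$ is a sum of values of $ex$ at points with $|\ker\phi|=p^r$. So it is zero. It follows that $\xi_1(w_i)=0$ for $i<k$. As $R$ is local, these $w_i$ lie in its maximal ideal, and so $\xi_0(w_i)\in p\Z_p$.

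Since $i+p^{k-i}\ge k+1$ for $i<k$, we obtain
$$\lambda_k(e\,\epsilon(x))=\xi_0T_k(ex)\equiv p^k\,\xi_0(w_k)\pmod{p^{k+1}} .$$
This proves (1). It also shows that $\sigma_k(t_k(e)b)\equiv\xi_0(w_k)$ modulo $p$.

Define $b'\in\OO[1/p]\otimes B_k$ by the equation in (2). Then
$$\sigma_k(t_k(e)b')=p^{-k}\,\xi_1T_k(ex)=\xi_1(w_k).$$
Moreover $\xi_1(w_k)\equiv\xi_0(w_k)$ modulo $\m_\OO$. The map $t_k$ is surjective and $\sigma_k$ gives a perfect pairing, so (2) follows.
\end{proof}

Let $\JJ^{\rm top}_{n,k}$ be the invariant ideal generated by the unitary manifolds on which an abelian $p$-group of rank at most $n$ acts with all orbits of size at least $p^k$. It contains $\JJ_{n,k}$. The Landweber--Novikov operations on $[X]$ are the underlying classes of elements $\pi_*\alpha$, with $\alpha$ an equivariant characteristic class of $X$. So Proposition \ref{key}(1) gives
\begin{equation}\label{incl}
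\JJ^{\rm top}_{n,k}E\subset\WW_k .
\end{equation}

\begin{thm}\label{bound}
Let $1\le m<n$. A homogeneous element of $\JJ^{\rm top}_{n,k}$ that is not in $I_m$ has dimension at least
$$p^{m\lceil k/(n-m)\rceil}-1 .$$
If equality holds, the element is congruent modulo $I_m$ to a nonzero scalar times a power of $v_m$.
\end{thm}

\begin{proof}
Such an element of least dimension is primitive modulo $I_m$. By Proposition \ref{land}(1) it is congruent to a nonzero scalar times $v_m^e$ for some $e$. Put $j=\lceil k/(n-m)\rceil$. It suffices to show that $e\ge1+p^m+\cdots+p^{m(j-1)}$.

Map $E$ to $\Fp[[u]]$ by sending $u_m$ to $u$ and the other $u_i$ to zero. This kills $I_m$ and sends $v_m$ to $u$. Now $[p](z)$ lies in the ideal $(uz^{p^m},z^{p^n})$. By induction, $[p^k](z)$ lies in the ideal generated by the monomials
$$u^{1+p^m+\cdots+p^{m(i-1)}}\,z^{p^{nk-(n-m)i}},\qquad 0\le i\le k,$$
where the exponent of $u$ is $0$ for $i=0$. The degree in $z$ is at most $p^{k(n-1)}$ only if $i\ge j$. So the image of $\HH_{n,k}$ is divisible by $u^{1+p^m+\cdots+p^{m(j-1)}}$. By (\ref{incl}) and Theorem \ref{alg}, the ideal generated by this image contains $u^e$.
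\end{proof}

Theorem 2 follows by taking $p^k$ to be the size of the smallest orbit.

\section{Varieties with large orbits}

Fix $k\ge1$ and put $s=p^k$. Let $X$ be a $G$-variety of pure dimension $d$ whose orbits all have at least $s$ points.

Let $T$ be the torus $\{\tau\in\mathbb G_m^{s}:\tau_1\cdots\tau_s=1\}$. Let $P$ be the projective toric variety for $T$ given by the fan of Weyl chambers of the symmetric group $\Sigma_s$. The $T$-orbits of $P$ correspond to the ordered partitions $(A_1,\dots,A_h)$ of $\{1,\dots,s\}$. The cone of such an orbit spans the space of cocharacters of $T$ that are constant on each $A_j$. The scalars $\mu_s\subset T$ act on $P$ and commute with $\Sigma_s$. So $G\times\mu_s$ acts on
$$Y=(X^{s}\times P)/\Sigma_s .$$
Let $X^+\to Y$ be an equivariant projective resolution of singularities which is an isomorphism over the smooth locus. Then $\dim X^++1=s(d+1)$.

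\begin{lemma}\label{orbits}
Every orbit of $G\times\mu_s$ on $X^+$ has at least $s$ points.
\end{lemma}

\begin{proof}
It suffices to treat $Y$. Let $B$ be the stabilizer of the image of a point $(x_1,\dots,x_s,\tau)$, and let $(A_j)$ be the ordered partition attached to $\tau\in P$. Let $\bar B$ be the image of $B$ in $G$, and let $p^c$ be its index. We may assume $c<k$. Put $\ell=p^{k-c}$.

Every $\bar B$-orbit in $X$ has size divisible by $\ell$, and each zero-cycle $\sum_{i\in A_j}x_i$ is $\bar B$-invariant. For each $j$, select a fraction $1/\ell$ of the points of every $\bar B$-orbit in the support of this cycle. Let $J$ be the set of all indices $i$ such that $x_i$ was selected for the block containing $i$. Then $|J\cap A_j|=|A_j|/\ell$ for all $j$. Hence the character $w=\prod_{i\in J}\tau_i$ of $T$ is orthogonal to the cone of $\tau$. So $w$ is regular and nonzero at $\tau$.

Let $\zeta\in B\cap\mu_s$. Some $\gamma\in\Sigma_s$ fixes $(x_1,\dots,x_s)$ and satisfies $\gamma\tau=\zeta\tau$. This permutation preserves each $A_j$, and therefore preserves $J$. So
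$$w(\tau)=w(\gamma\tau)=w(\zeta\tau)=\zeta^{s/\ell}\,w(\tau).$$
Thus $|B\cap\mu_s|\le s/\ell=p^c$, and $B$ has index at least $p^c\cdot s/p^c=s$.
\end{proof}

For a finite subgroup $C$ of a formal group law $\Phi$ over $\OO$, Lubin's series $g_C(z)=\prod_{c\in C}(z+_\Phi c)$ is a homomorphism from $\Phi$ to a formal group law $\Phi_C$ over $\OO$ \cite{Lubin}.

\begin{lemma}\label{formula}
Let $\Phi$ be of finite height over $\OO$, and let $\phi:G^*\to\Phi(\m_\OO)$ be injective. Regard $X^+$ as a $G$-variety. Then
$$\cl{X^+}(\Phi,\phi)=\sum_C\frac{\cl{X}(\Phi_C,g_C\circ\phi)}{g_C'(0)},$$
where $C$ runs over the subgroups of order $s$ of $\phi(G^*)$.
\end{lemma}

\begin{proof}
At a $G$-fixed point of $Y$, each cycle $\sum_{i\in A_j}x_i$ is $G$-invariant. So there is only one block, and the $x_i$ form an orbit of exactly $s$ distinct points. In particular $Y$ is smooth there, and $X^+\to Y$ is an isomorphism near the fixed locus. The coordinate $\tau$ is an invariant function on the orbit, so it is a constant in $\mu_s$. Hence
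$$(X^+)^G=\coprod_H\ \bigl(X^H/(G/H)\bigr)\times\mu_s ,$$
where $H$ runs over the subgroups of index $s$. The group $G/H$ acts freely on $X^H$.

Fix $H$ and put $C=\phi(H^\perp)$. Write $g=g_C$ and $a=g'(0)$. We may integrate over $X^H$ in place of the $s$ copies of its quotient. Pulled back to $X^H$, the tangent bundle of $X^+$ is the sum of ${\rm Ind}_H^G(T_X|_{X^H})$ and the reduced regular representation of $G/H$. The latter has Euler class $a$. In the notation of Proposition \ref{loc}, the contribution of $H$ is therefore
$$\frac1a\int_{X^H}\prod_i\frac{y_i}{g(\exp_\Phi y_i)}\prod_j\frac1{g(\exp_\Phi(y'_j)+_\Phi\phi(\chi_j))} .$$

Now $g$ is a homomorphism and $g(\exp_\Phi y)=\exp_{\Phi_C}(ay)$. On a component of $X^H$ of dimension $e$, the integrand is thus $a^{-e}$ times the integrand for $\cl X(\Phi_C,g\circ\phi)$, with all Chern roots multiplied by $a$. Multiplying the Chern roots by $a$ multiplies the integral by $a^e$. The formula follows.
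\end{proof}

Put $e(n,k)=\sum_{i=0}^{k-1}p^{i(n-1)}$.

\begin{lemma}\label{gen}
Let $c\in\WW_k$ be congruent modulo $I_{n-1}E$ to a unit times $v_{n-1}^{e(n,k)}$. Then $t_k(c)$ is a unit times $a_k$, and $\WW_k=(c)+\WW_{k+1}$.
\end{lemma}

\begin{proof}
The ring $E/I_{n-1}E$ is a discrete valuation ring with uniformizer $v_{n-1}$. Over it, the leading term of $[p^k](z)$ is $v_{n-1}^{e(n,k)}z^{p^{k(n-1)}}$. By Theorem \ref{alg}, the image of $\WW_k$ has valuation $e(n,k)$, and the image of $\WW_{k+1}$ has larger valuation. So $c\notin\m\WW_k+\WW_{k+1}$. Both assertions follow, since $t_k(\WW_k)=(a_k)$ and $\ker t_k\subset\WW_{k+1}$.
\end{proof}

Let $X_{1,k}$ be the set $\Z/p^k$ with the translation action, and put $X_{n+1,k}=X_{n,k}^+$. By Lemma \ref{orbits}, the group $(\Z/p^k)^n$ acts on $X_{n,k}$ with all orbits of size at least $p^k$. The dimension of $X_{n,k}$ is $p^{k(n-1)}-1$.

\begin{thm}\label{examples}
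The class $[X_{n,k}]$ is congruent modulo $I_{n-1}$ to $v_{n-1}^{e(n,k)}$ times an integer prime to $p$.
\end{thm}

\begin{proof}
For $n=1$ the class is $p^k$. Assume the statement for $X=X_{n,k}$. We work at height $n$ with $G=(\Z/p^k)^n$, and we write $(F_0,\phi_1)$ for the point $\xi_1$.

Over $B_k$, let $g(z)$ be the norm of $z+_{F_0}c$ along the universal subgroup. It specializes to each Lubin series $g_C$. It is invariant under the subgroup and has Weierstrass degree $p^k$, so $g=h\circ f_k$ for an invertible series $h\in zB_k[[z]]$. As $t_k$ is surjective, we can lift $h$ to an invertible series $\tilde h\in zE[[z]]$. Let $F'$ be the law over $E$ for which $\tilde h:F\to F'$ is an isomorphism. With $\phi$ the universal homomorphism, put
$$x=\cl X(F',\tilde h\circ\phi)\in R(k).$$
By construction, the element $(\xi_1\otimes1)\psi_k(x)$ takes the value $\cl X((F_0)_C,g_C\circ\phi_1)$ at the subgroup $C$.

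A change of coordinate preserves $I_{n-1}E$ and multiplies $v_{n-1}$ by a unit modulo this ideal. So Lemma \ref{gen} applies to $\epsilon(x)$. The element $b$ of Proposition \ref{key} is therefore a unit, and so is $b'$. Every subgroup of $F_0$ of order $p^k$ lies in $\phi_1(G^*)$, so Lemma \ref{formula} gives
$$\cl{X^+}(F_0,\phi_1)=\Tr\bigl(b'/h'(0)\bigr).$$

The algebra $\OO\otimes B_k$ is local with the same residue field as $\OO$, and its rank $N_k$ is prime to $p$. Hence the trace of a unit is a unit. So $\cl{X^+}$ is a unit in the local ring $R$, and $[X^+]$ maps to a unit in $E$. In particular $[X^+]\notin I_n$.

The class $[X^+]$ lies in $\JJ_{n+1,k}$ and has dimension $p^{kn}-1$. The equality case of Theorem \ref{bound}, for rank $n+1$ and $m=n$, completes the induction.
\end{proof}

\section{The ideal of actions with large orbits}

\begin{thm}\label{main}
The ideals $\JJ_{n,k}$, $\JJ^{\rm top}_{n,k}$ and $\HH_{n,k}$ each generate $\WW_k$ in $E$, and they become equal after inverting $v_n$. The quotient of $\LL$ by any of them has length $N_0+\cdots+N_{k-1}$ at $I_n$.
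\end{thm}

\begin{proof}
By (\ref{incl}) and Theorem \ref{alg},
$$\JJ_{n,k}E\subset\JJ^{\rm top}_{n,k}E\subset\WW_k=\HH_{n,k}E .$$
For each $j\ge k$, the class $[X_{n,j}]$ lies in $\JJ_{n,k}$. By Theorem \ref{examples} and Lemma \ref{gen}, it generates $\WW_j$ modulo $\WW_{j+1}$. So $\WW_k=\JJ_{n,k}E+\WW_j$ for all $j\ge k$. For large $j$ we have $\WW_j\subset\m\WW_k$, by the last part of Theorem \ref{alg}. Nakayama's lemma gives $\WW_k=\JJ_{n,k}E$.

The three ideals are invariant by Lemma \ref{inv}, so they agree after inverting $v_n$, by Proposition \ref{land}(2).

The comodule $\LL/\HH_{n,k}$ is finitely presented and $\HH_{n,k}$ has radical $I_n$. By Landweber's filtration theorem \cite{La2}, it has a finite filtration with quotients $\LL/I_j$, $j\ge n$. Both its length at $I_n$ and the length of $E/\WW_k$ count the quotients with $j=n$. Now use Proposition \ref{filt}.
\end{proof}

\begin{prop}\label{ranktwo}
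We have $\JJ_{1,k}=(p^k)$ and $\JJ_{2,k}=\bigl(\,p^{k-j}[\PP^{p^j-1}]\ :\ 0\le j\le k\,\bigr)$.
\end{prop}

\begin{proof}
The first statement holds because $v_1$ is not a zero divisor in $\LL/p^k$.

Let $\mathfrak a$ be the ideal on the right of the second statement. The group $(\Z/p^j)^2$ acts on $\PP^{p^j-1}$ through the irreducible Heisenberg representation. Every orbit spans, so it has at least $p^j$ points. Inducing to $\Z/p^k\times\Z/p^j$ shows that $\mathfrak a\subset\JJ_{2,k}$.

Write $\LL_{(p)}=A[w]$. Here $w$ is the first Hazewinkel generator, and $A$ is a polynomial ring whose variables include the other Hazewinkel generators. Modulo the variables of $A$ we have $[\PP^{p^j-1}]\equiv w^{1+p+\cdots+p^{j-1}}$. So $\LL/\mathfrak a$ reduces to a finite ring of length $\ell=N_0+\cdots+N_{k-1}$, where $n=2$. Let $p^{c_i}$ be the order of $w^i$ in this finite ring.

By homogeneity, there are relations $p^{c_i}w^i\in\sum_{i'<i}Aw^{i'}$ in $\LL/\mathfrak a$. Let $M$ be the $A$-module presented by these generators and relations. It has a filtration with $\ell$ quotients isomorphic to $A/p$, and it maps onto $\LL/\mathfrak a$. By Theorem \ref{main}, the composite surjection $M\to\LL/\JJ_{2,k}$ becomes bijective after localizing at the prime $pA$. This is the only associated prime of $M$. So the composite is injective, and $\mathfrak a=\JJ_{2,k}$.
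\end{proof}

\section{Comparison with the bordism of Eilenberg--Mac Lane spaces}

Write $K_k=K(\Z/p^k,n)$, with fundamental class $\iota_k$. We use the following results of Ravenel and Wilson \cite{RW} (for $p=2$, see \cite[Appendix]{JW} and \cite[\S2]{HL}).

\begin{itemize}
\item[(a)] The space $K_k$ is acyclic for the Morava K-theories $K(i)$ with $0\le i<n$.
\item[(b)] The module $K(n)_*K_k$ has finite rank and is even, and the inclusion $\Z/p\subset\Z/p^k$ induces an injection $K(n)_*K_1\to K(n)_*K_k$.
\item[(c)] The annihilator of $\iota_1$ is $I_n$.
\end{itemize}

Let $\EE$ be the Morava E-theory with $\pi_0\EE=E$. It is a Landweber exact commutative ring spectrum, and $\EE^0(BG)=R_G$. Let $\Gamma\EE\to\EE$ be its $\m$-power torsion part.

\begin{thm}\label{EM}
The annihilator of $\iota_k$ in $\widetilde\EE_n(K_k)$ is $\WW_k$. In complex bordism, $\Ann(\iota_k)[v_n^{-1}]=\HH_{n,k}[v_n^{-1}]$.
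\end{thm}

\begin{proof}
The class $\iota_k$ is primitive, so $\Ann(\iota_k)$ is invariant. By Proposition \ref{land}(2) and Theorem \ref{alg}, the first statement implies the second.

By (a), the module $\EE\wedge K_k$ is $\m$-power torsion. By (b), $\widetilde\EE^0(K_k)$ is finite and free, and a basis gives a $K(n)$-equivalence from $\EE\wedge K_k$ to a finite free $\EE$-module. Hence
\begin{equation}\label{dual}
\widetilde\EE_*(K_k)=\pi_*(\Gamma\EE\wedge K_k)\cong\Hom_E\bigl(\widetilde\EE^0(K_k),\pi_*\Gamma\EE\bigr).
\end{equation}

Let $G=(\Z/p^N)^n$ with $N>k$. Let $\alpha\in\EE_1(B\Z/p^N)$ be the class of the generating circle, and put $\gamma=\alpha^{\times n}\in\EE_n(BG)$. Let $\kappa:BG\to K_k$ classify the product of the $n$ coordinate classes in $H^1(G;\Z/p^k)$. Then $\kappa_*\gamma=\pm\iota_k$.

\medskip
\noindent Claim 1: The class $\gamma$ lifts to a class $\tilde\gamma\in\pi_n(\Gamma\EE\wedge BG_+)$.

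We show by induction on $j$ that $\alpha^{\times j}$ factors through a finite $\EE$-module $V_j$ which is $I_j$-power torsion. For $j=0$ take $V_0=\EE$. Given $V_j$, let $M=\End_\EE(V_j)[v_j^{-1}]$.

The space $B\Z/p^N$ is a circle bundle over $\C\PP^\infty$ with Euler class $[p^N](z)$, and $\alpha$ is the class of a fibre. On $\pi_*M$ the ideal $I_j$ is nilpotent. Modulo $I_j$, the leading coefficient of $[p^N](z)$ is a power of $v_j$. So the cap product with $[p^N](z)$ is surjective on $M_*(\C\PP^\infty)$. By the Gysin sequence, $\alpha$ vanishes in $M$-homology.

Thus a power $v_j^e$ kills the map $V_j\wedge\alpha$, and we can take for $V_{j+1}$ the cofibre of $v_j^e$ on $V_j$. Finally $V_n$ is $\m$-power torsion, which gives the lift.\quad$\triangle$

\medskip
\noindent Claim 2: If $x\in R(k)$ and $\eta\in\widetilde\EE^0(K_k)$, then $x\cdot\kappa^*\eta=0$.

Let $H\subset G$ have index at least $p^k$. It is the image of an endomorphism of $G$ whose determinant is divisible by $p^k$. The coordinate classes anticommute, and their squares vanish because $N>k$. So the composite $BG\to BH\to K_k$ is null. The map $R_H\to R_G$ is injective, hence $\kappa^*\eta$ restricts to zero on $H$.

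Therefore $\kappa^*\eta$ vanishes at the points with $|\ker\phi|\ge p^k$, while $x$ vanishes at all other points. The ring $R$ is free over $E$ and $R[1/p]$ is reduced, so an element vanishing at all points is zero.\quad$\triangle$

\medskip
Let $x\in R(k)$. The line bundles of the characters of $G$ are trivial on the torus representing $\gamma$, so $x\cap\gamma=\epsilon(x)\gamma$. Hence $\pm\epsilon(x)\iota_k$ is the image of $x\cap\tilde\gamma$. Under (\ref{dual}) this image sends $\eta$ to $\langle x\cdot\kappa^*\eta,\tilde\gamma\rangle$, which is zero by Claim 2. Letting $N$ vary and using Theorem \ref{main}, we conclude that $\WW_k$ kills $\iota_k$.

The functional $\lambda$ gives a perfect pairing on $E/\WW_k$ with values in $\Z/p^k$, so this ring has a simple socle. Since $(\WW_k:p^{k-1})=\WW_1=\m$, the socle is generated by $p^{k-1}$. It remains to check that $p^{k-1}\iota_k\ne0$ in $\widetilde\EE_n(K_k)$. This class is the image of $\iota_1$, which is nonzero in $\EE$-homology by (c) and Proposition \ref{land}(2). The map $\widetilde\EE_*(K_1)\to\widetilde\EE_*(K_k)$ is injective by (b) and (\ref{dual}).
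\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando} M. Ando, \emph{Isogenies of formal group laws and power operations in the cohomology theories $E_n$}, Duke Math. J. 79 (1995).

\bibitem{BSSW} T. Barthel, T. Schlank, N. Stapleton and J. Weinstein, \emph{On the rationalization of the $K(n)$-local sphere}, arXiv:2402.00960.

\bibitem{BSY} R. Burklund, T. Schlank and A. Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{tD1} T. tom Dieck, \emph{Actions of finite abelian $p$-groups without stationary points}, Topology 9 (1970).

\bibitem{tD2} T. tom Dieck, \emph{Bordism of $G$-manifolds and integrality theorems}, Topology 9 (1970).

\bibitem{Floyd} E. E. Floyd, \emph{Actions of $(Z_p)^k$ without stationary points}, Topology 10 (1971).

\bibitem{Ganter} N. Ganter, \emph{Orbifold genera, product formulas and power operations}, Adv. Math. 205 (2006).

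\bibitem{GVW} J. Gonz\'alez, M. Velasco and W. S. Wilson, \emph{Biequivariant maps on spheres and topological complexity of lens spaces}, arXiv:1111.4669.

\bibitem{Haution} O. Haution, \emph{Dimension of fixed loci of diagonalizable groups via algebraic cobordism}, arXiv:2602.17451.

\bibitem{HL} M. Hopkins and J. Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem{HS} M. Hovey and N. Strickland, \emph{Comodules and Landweber exact homology theories}, Adv. Math. 192 (2005).

\bibitem{JW} D. C. Johnson and W. S. Wilson, \emph{The Brown--Peterson homology of elementary $p$-groups}, Amer. J. Math. 107 (1985).

\bibitem{KZ} J. Koll\'ar and Z. Zhuang, \emph{Essential dimension of isogenies}, arXiv:2402.15362.

\bibitem{La1} P. S. Landweber, \emph{Annihilator ideals and primitive elements in complex bordism}, Illinois J. Math. 17 (1973).

\bibitem{La2} P. S. Landweber, \emph{Homological properties of comodules over $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. 98 (1976).

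\bibitem{LM} M. Levine and F. Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem{Liu} C. L. Liu, \emph{Equivariant algebraic cobordism and equivariant formal group laws}, arXiv preprint, 2013.

\bibitem{Lubin} J. Lubin, \emph{Finite subgroups and isogenies of one-parameter formal Lie groups}, Ann. of Math. 85 (1967).

\bibitem{LT} J. Lubin and J. Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France 94 (1966).

\bibitem{Nakos} G. Nakos, \emph{On ideals annihilating the toral class of $BP_*((B\Z/p^k)^n)$}, Canad. Math. Bull. 36 (1993).

\bibitem{RW} D. C. Ravenel and W. S. Wilson, \emph{The Morava K-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture}, Amer. J. Math. 102 (1980).

\bibitem{Rezk} C. Rezk, \emph{The Witt filtration of Lubin--Tate deformation rings}, arXiv:2603.12490.

\bibitem{Rost} M. Rost, \emph{Norm varieties and algebraic cobordism}, Proceedings of the ICM 2002, arXiv:math/0304208.

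\bibitem{St} N. P. Strickland, \emph{Finite subgroups of formal groups}, J. Pure Appl. Algebra 121 (1997).

\bibitem{SJ} A. Suslin and S. Joukhovitski, \emph{Norm varieties}, J. Pure Appl. Algebra 206 (2006).

\bibitem{Taccani} A. Taccani, \emph{Integral trace duality and the Witt filtration on Lubin--Tate space}, arXiv:2610.18246.

\end{thebibliography}

\end{document}
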